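\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\KK}{\mathrm{K}_2}
\newcommand{\vv}{\mathbf{v}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\wdt}{wd}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\Frac}{Frac}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title{Quasi-Euclidean subrings of $K[x]$ of every stage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every integer $k\geq 2$, we construct subrings of $\mathbb R[x]$ that are $k$-stage Euclidean, while no norm makes them $(k-1)$-stage Euclidean. This answers a question of Glivick\'y and \v Saroch. Each $k$ is realized by $2^\omega$ isomorphism types of PIDs and by as many non-UFDs. We also determine all quasi-Euclidean subrings of $\Q[x]$ and decide which of them are $k$-stage Euclidean for some finite $k$.
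\end{abstract}

\maketitle

In a Euclidean domain, a single division suffices to lower the norm. Cooke \cite{Coo} proposed to allow up to $k$ successive divisions. This gives an increasing sequence of classes, the $k$-stage Euclidean domains, all contained in the class of quasi-Euclidean domains. The classes are hard to tell apart, because all norms have to be excluded at once. Number theory is of limited help: under a generalized Riemann hypothesis, in a ring of $S$-integers with infinitely many units, five divisions take any unimodular pair to the remainder zero \cite{CW}.

Cooke himself knew no quasi-Euclidean domain that fails to be $2$-stage Euclidean. Such domains were found by Chen and Leu \cite{CL}. Glivick\'y and \v Saroch \cite{GS} constructed $2^\omega$ principal ideal domains, and $2^\omega$ non-UFDs, which are quasi-Euclidean subrings of $\Q[x]$ and are not $k$-stage Euclidean for any finite $k$. They asked whether, for $k>2$, a $k$-stage Euclidean domain can fail to be $(k-1)$-stage Euclidean. We have not found an answer in the literature for any such $k$.

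Here we give a positive answer for every $k$ (Theorem~\ref{thm:main}). The proof has two parts. First, we carry out the construction of \cite{GS} over an arbitrary quasi-Euclidean PID $D$ in place of $\Z$, and we compute exactly how many stages the resulting ring needs: it is the least bound on the lengths of the shortest terminating division chains in $D$ (Theorem~\ref{thm:stage}). The case $D=\Z$ gives back \cite[Theorems 3.2 and 3.9]{GS}. Second, we show that this bound can be prescribed at will (Theorem~\ref{thm:width}). It is necessary to go beyond $\Q[x]$: we prove that a quasi-Euclidean subring of $\Q[x]$ is either $5$-stage Euclidean or isomorphic to one of the rings from \cite{GS} (Theorem~\ref{thm:Q}).

Two ideas in the second part have earlier sources. Adjoining an indeterminate quotient and inverting the remainder is a known way of producing Euclidean domains; see Conidis, Nielsen and Tombs \cite{CNT}, and Dastrup and Nielsen \cite{DN}. We do this with whole division chains. The difficulty is to show that no shorter chains arise as a by-product. For this we measure elements of $\KK$ by the rank of a differential form, an idea going back to van der Kallen's proof \cite{vdK} that $\mathrm{SL}_3(\mathbb C[x])$ has unbounded word length with respect to elementary matrices.


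\section{Preliminaries}

All rings are commutative domains, and $\Frac A$ is the fraction field of $A$. Two elements of a UFD $A$ are \emph{coprime} if no prime divides both. A prime $p$ of $A$ defines a valuation $v_p$ on $\Frac A$ with residue field $\kappa_A(p)=\Frac(A/pA)$; residues are marked by a bar. The leading coefficient of a polynomial $h$ is $\lc(h)$, and $\deg 0=-1$.

\subsection{Stage and width}

Let $a,b\in R$, $b\neq0$. A \emph{division chain} of length $l\geq1$ starting from $(a,b)$ consists of quotients $q_1,\dots,q_l\in R$ and remainders
$$r_{-1}=a,\qquad r_0=b,\qquad r_i=r_{i-2}-q_ir_{i-1}\quad(1\leq i\leq l).$$
It is \emph{terminating} if $r_l=0$; then $r_{l-1}$ generates $aR+bR$. The ring $R$ is \emph{quasi-Euclidean} if each such pair has a terminating chain. In that case it is B\'ezout. The least length of a terminating chain depends only on $\lambda=a/b$, and we denote it by $\ell_R(\lambda)$. The \emph{width} of a quasi-Euclidean ring $R$ is
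$$\wdt R=\sup\{\ell_R(\lambda)\mid\lambda\in\Frac R\}\in\{1,2,\dots,\omega\}.$$
Thus a field has width $1$ and a discrete valuation ring has width $2$. It is classical that $\wdt\Z=\omega$; see \cite[Corollary 3.7 and the proof of Lemma 3.8]{GS}.

A \emph{norm} is a map $N:R\to\N$ vanishing exactly at $0$. For $1\leq k\leq\omega$, the ring $R$ is \emph{$k$-stage Euclidean} with respect to $N$ if each pair $(a,b)$ with $b\neq0$ has a division chain of finite length $l\leq k$ with $N(r_l)<N(b)$. By concatenating chains, one sees that $R$ is then quasi-Euclidean. The least $k$ for which such a norm exists is the \emph{stage} of $R$, denoted by $\st R$. All our lower bounds on the stage remain valid, with the same proofs, for norms with ordinal values.

It is convenient to translate chains into vectors. Put $[(f,g),(f',g')]=fg'-gf'$. A \emph{path} of length $l$ in $R$ is a sequence $\vv_0=(1,0),\vv_1,\dots,\vv_l$ in $R^2$ such that all $[\vv_{i-1},\vv_i]$ are units. The following lemma is the usual calculus of convergents.

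\begin{lem}\label{lem:path}
Let $a,b\in R$, $b\neq 0$.
\begin{enumerate}
\item For every division chain of length $l$ starting from $(a,b)$, there is a path of length $l$ with $r_l=\pm[\vv_l,(a,b)]$.
\item If a path of length $l$ satisfies $[\vv_l,(a,b)]=0$, then $(a,b)$ has a terminating chain of length $l$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $\vv_{-1}=(0,1)$ and $\vv_i=q_i\vv_{i-1}+\vv_{i-2}$. By induction, $[\vv_{i-1},\vv_i]=(-1)^{i+1}$ and $r_i=(-1)^i[\vv_i,(a,b)]$.

(2) We have $l\geq 1$ since $b\neq0$. Put $\vv_{-1}=(0,1)$ and multiply $\vv_1,\dots,\vv_l$ by units so that $[\vv_{i-1},\vv_i]=(-1)^{i+1}$. Then $[\vv_{i-1},\vv_i-\vv_{i-2}]=0$. As $\vv_{i-2},\vv_{i-1}$ is a basis of $R^2$, we get $\vv_i-\vv_{i-2}=q_i\vv_{i-1}$ with $q_i\in R$. By the formula in (1), these quotients give $r_l=0$.
\end{proof}

\subsection{Symbols and differential forms}

For a field $F$, the abelian group $\KK(F)$, written additively, is generated by symbols $\{f,g\}$ with $f,g\in F^\times$, subject to bimultiplicativity and the relations $\{f,1-f\}=0$. A discrete valuation $v$ with residue field $\kappa$ gives a homomorphism, the \emph{tame symbol},
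$$\partial_v:\KK(F)\to\kappa^\times,\qquad \partial_v\{f,g\}=(-1)^{v(f)v(g)}\,\overline{f^{v(g)}/g^{v(f)}}.$$
We write $\partial_p$ when $v=v_p$. Two facts will be used.
\begin{enumerate}
\item[(K1)] If $w$ extends $v$ to a larger field and has the same value group, then $\partial_w$ agrees with $\partial_v$ on elements coming from $\KK(F)$.
\item[(K2)] $\KK(F)$ embeds in $\KK(F(t_1,\dots,t_n))$ as the subgroup of those $\xi$ for which $\partial_p\xi=1$ at all primes $p$ of the polynomial ring $F[t_1,\dots,t_n]$.
\end{enumerate}
The first is clear from the formula. The second, for $n=1$, is part of the exact sequence of Milnor and Tate \cite[Theorem 2.3]{Mi}. The general case follows by removing one variable at a time, using Gauss's lemma and (K1).

Suppose that $F$ has characteristic zero, and let $\Omega_F$ be the $F$-space of K\"ahler differentials of $F$ over $\Q$. The differentials of a transcendence basis form a basis of $\Omega_F$. In particular, $\dlog f=df/f$ vanishes only if $f$ is algebraic over $\Q$. So
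\begin{equation}\label{eq:nonzero}
\dlog f\neq0\quad\text{if $f$ is a nonzero nonunit of a ring $A$ with $\Q\subseteq A\subseteq F$.}
\end{equation}
The rule $\{f,g\}\mapsto\dlog f\wedge\dlog g$ respects the defining relations, and so it gives a homomorphism $\dlog:\KK(F)\to\bigwedge^2\Omega_F$.

Finally, let $V$ be a vector space over $F$. A functional $\varphi\in V^*$ acts on $\bigwedge^2V$ by $\iota_\varphi(\theta\wedge\theta')=\varphi(\theta)\theta'-\varphi(\theta')\theta$. For $\alpha\in\bigwedge^2V$ and $\theta\in V$, put
$$W(\alpha)=\{\iota_\varphi\alpha\mid\varphi\in V^*\},\qquad \rk(\alpha,\theta)=\dim\,(W(\alpha)+F\theta)/F\theta.$$
The dimension of $W(\alpha)$ is the rank of a finite alternating matrix, hence it is even. The number $\rk(\alpha,\theta)$ is unchanged by extension of scalars. For a linear map $\pi$, we have $\iota_\varphi(\pi\alpha)=\pi(\iota_{\varphi\circ\pi}\alpha)$, and therefore
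\begin{equation}\label{eq:mono}
\rk(\alpha,\theta)\geq\rk(\pi\alpha,\pi\theta).
\end{equation}


\section{Examples}

\subsection{Rings of polynomials}

Let $D$ be a PID with fraction field $K$. Let $p$ run through the primes of $D$ up to associates, and let $\hat D_p$ be the $p$-adic completion of $D$. For $\tau\in\prod_p\hat D_p$, put
$$R_\tau(D)=\{h\in K[x]\mid h(\tau_p)\in\hat D_p\text{ for all }p\}.$$
For instance, $R_0(D)=D+xK[x]$. The rings $R_\tau(\Z)$ are those of \cite{GS}. They also appear as rings of integer-valued polynomials; see \cite{CP} and \cite{Pe}.

\begin{prop}\label{prop:char}
A subring $R$ of $K[x]$ is of the form $R_\tau(D)$ if and only if
$$x\in R,\qquad R\cap K=D,\qquad R+K=K[x].$$
\end{prop}

\begin{proof}
Clearly $R_\tau(D)$ has the first two properties. If $h\in K[x]$, then $h(\tau_p)\notin\hat D_p$ for only finitely many $p$. For each of these, choose $\lambda_p\in D[1/p]$ with $h(\tau_p)-\lambda_p\in\hat D_p$. Then $h-\sum\lambda_p\in R_\tau(D)$.

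Conversely, let $R$ have the three properties, and let $0\neq c\in D$. For $r\in R$, write $r/c=q+\lambda$ with $q\in R$, $\lambda\in K$. Then $r-cq\in R\cap K=D$. Also $cR\cap D=cD$, so the natural map $D/cD\to R/cR$ is an isomorphism. Letting $c$ run through the powers of $p$, we obtain a $D$-algebra homomorphism $R\to\hat D_p$. It extends to the localization $KR=K[x]$, so it is evaluation at the image $\tau_p$ of $x$. Hence $R\subseteq R_\tau(D)$. Equality follows from $R+K=K[x]$ and $R_\tau(D)\cap K=D$.
\end{proof}

\subsection{Rings of constants}\label{sec:const}

Fix an integer $n\geq2$. Let $A$ be a UFD containing $\Q$, with fraction field $K$. Call $(a,b)\in A^2$ a \emph{proper pair} if $a,b$ are coprime and $b$ is a nonzero nonunit. Given such a pair, take indeterminates $t_1,\dots,t_n$ and form the \emph{generic chain}
$$r_{-1}=a,\qquad r_0=b,\qquad r_i=r_{i-2}-t_ir_{i-1}\quad(1\leq i\leq n).$$
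We call $A'=A[t_1,\dots,t_n][1/r_n]$ the \emph{generic extension} of $A$ at $(a,b)$, and we put $K'=\Frac A'$.

\begin{lem}\label{lem:generic}
\begin{enumerate}
\item For $1\leq i\leq n$, the element $r_i$ is a prime of $A[t_1,\dots,t_i]$ of degree one in $t_i$.
\item $K'=K(r_1,\dots,r_n)$, and $r_1,\dots,r_n$ are algebraically independent over $K$.
\item $A'$ is a UFD whose units are the elements $cr_n^e$ with $c\in A^\times$, $e\in\Z$. Each prime $p$ of $A$ remains prime in $A'$, the new valuation $v_p$ extends the old one, and $\kappa_{A'}(p)=\kappa_A(p)(t_1,\dots,t_n)$.
\end{enumerate}
\end{lem}

\begin{proof}
Consecutive remainders are coprime, because $a$ and $b$ are. By induction, $r_i$ is therefore a primitive polynomial of degree one in $t_i$ over $A[t_1,\dots,t_{i-1}]$. This gives (1). Part (2) follows from $t_i=(r_{i-2}-r_i)/r_{i-1}$. Part (3) holds since $A'$ arises from a polynomial ring over $A$ by inverting one nonconstant prime.
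\end{proof}

Let $E$ be a countable field of characteristic zero, and let $A_0=E[s]$ be the polynomial ring. We build a sequence $A_0\subseteq A_1\subseteq\cdots$ in which $A_{j+1}$ is a generic extension of $A_j$, with new indeterminates at each step. Each $A_j$ is countable, and its proper pairs remain proper in all later rings. By a diagonal enumeration, we can thus arrange that every proper pair of every $A_j$ is used at some step. Put
$$D_n=\bigcup_{j\in\N}A_j.$$
This is a localization of a polynomial ring over $E$ in countably many variables.

\begin{prop}\label{prop:upper}
$D_n$ is a quasi-Euclidean PID, and $\wdt D_n\leq n+1$.
\end{prop}

\begin{proof}
An element of $\Frac D_n$ outside $D_n$ equals $a/b$ for a proper pair $(a,b)$ of some $A_j$. The generic chain of this pair ends with a unit after $n$ divisions, and one more division gives zero. So $D_n$ is quasi-Euclidean of width at most $n+1$. The primes of each $A_j$ remain prime in $D_n$, so $D_n$ is a UFD. A B\'ezout UFD is a PID.
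\end{proof}


\section{Properties of the examples}

\subsection{Computing the stage}

We begin with the link between the two constructions. The passage to leading coefficients in the next proof is modelled on \cite[Lemma 3.8]{GS}. Applying it to paths, rather than to remainders, is what gives an exact value.

\begin{thm}\label{thm:stage}
Let $D$ be a quasi-Euclidean PID and $R=R_\tau(D)$. Then $R$ is quasi-Euclidean and
$$\st R=\wdt D.$$
The stage is attained by the norm $h\mapsto\deg h+1$.
\end{thm}

\begin{proof}
Let $a,b\in R$, $b\neq0$. By division in $K[x]$ and Proposition~\ref{prop:char}, we have $a=(q+\lambda)b+h$ with $q\in R$, $\lambda\in K$ and $\deg h<\deg b$. Let $q_1,\dots,q_l\in D$ be the quotients of a terminating chain for $\lambda$, where $l=\ell_D(\lambda)$. Applied to any pair $(X,Y)$, these quotients give the last remainder $cX+dY$, with fixed $c,d\in D$ satisfying $c\lambda+d=0$. Hence the quotients $q+q_1,q_2,\dots,q_l$, applied to $(a,b)$, give
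$$r_l=c(\lambda b+h)+db=ch.$$
So $\deg r_l<\deg b$, and $R$ is $(\wdt D)$-stage Euclidean with respect to $\deg+1$.

Now suppose that $R$ is $k$-stage Euclidean with respect to a norm $N$, where $k<\wdt D$. Choose $\lambda\in K$ with $\ell_D(\lambda)>k$. Let $b$ have the least norm among the nonconstant elements of $R$, and choose $a\in R$ with $a-\lambda b\in K$. Some chain of length $l\leq k$ starting from $(a,b)$ has $N(r_l)<N(b)$, so that $r_l$ is constant. Let $\vv_0,\dots,\vv_l$ be the path given by Lemma~\ref{lem:path}(1).

Let $d_i$ be the larger of the degrees of the two entries of $\vv_i$, and let $\hat\vv_i\in K^2\setminus\{0\}$ be the coefficient of $x^{d_i}$ in $\vv_i$. The coefficient of $x^{d_l+\deg b}$ in $r_l$ is $\pm\lc(b)[\hat\vv_l,(\lambda,1)]$. It vanishes, so $\hat\vv_l$ is proportional to $(\lambda,1)$. Similarly, since $[\vv_{i-1},\vv_i]\in R^\times=D^\times$, the vectors $\hat\vv_{i-1}$ and $\hat\vv_i$ are proportional whenever $d_{i-1}+d_i>0$.

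Let $i_1<\dots<i_m$ be the remaining indices $i\geq 1$, and put $i_0=0$. For $1\leq j\leq m$, the vectors $\vv_{i_j-1},\vv_{i_j}$ form a basis of $D^2$. The vectors $\vv_{i_{j-1}}$ and $\vv_{i_j-1}$ are proportional and unimodular in $D^2$, so they differ by a unit factor. Thus $\vv_{i_0},\vv_{i_1},\dots,\vv_{i_m}$ is a path in $D$. Its last vector is proportional to $\hat\vv_l$, hence to $(\lambda,1)$. Lemma~\ref{lem:path}(2) gives $\ell_D(\lambda)\leq m\leq k$, a contradiction.
\end{proof}

\subsection{Staying inside $\Q[x]$}

Subrings of $\Q$ are localizations of $\Z$, so they are Euclidean. All the other quasi-Euclidean subrings of $\Q[x]$ turn out to be covered by Theorem~\ref{thm:stage}.

\begin{thm}\label{thm:Q}
Let $R\not\subseteq\Q$ be a subring of $\Q[x]$, and put $D=R\cap\Q$. Then $R$ is quasi-Euclidean if and only if $R=\{h(y)\mid h\in R_\tau(D)\}$ for some $\tau$ and some nonconstant $y\in\Q[x]$. In that case, $\st R=\omega$ if $D=\Z$, and $\st R\leq5$ otherwise.
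\end{thm}

\begin{proof}
The condition is sufficient by Theorem~\ref{thm:stage}. Let $R$ be quasi-Euclidean. Its localization $\Q R$ is B\'ezout, hence integrally closed. By the polynomial form of L\"uroth's theorem \cite[Chapter 1]{Sc}, a subfield of $\Q(x)$ containing a nonconstant polynomial is generated by a polynomial. So $\Frac R=\Q(y)$ with $y\in\Q[x]$. The ring $\Q[x]$ is integral over both $\Q R$ and $\Q[y]$, whence $\Q R=\Q[x]\cap\Q(y)=\Q[y]$. After multiplying $y$ by a positive integer, we have $y\in R$. Renaming the variable, we may assume $y=x$.

By Proposition~\ref{prop:char}, it remains to show that any $h\in\Q[x]$ lies in $R+\Q$. Since $h\in\Frac R$, Lemma~\ref{lem:path} gives a path $\vv_i=(f_i,g_i)$, $0\leq i\leq l$, in $R$ with $g_l\neq0$ and $f_l/g_l=h$. Let $j$ be the last index with $g_j=0$. Then $g_{j+1}$ is a unit, so $q=f_{j+1}/g_{j+1}\in R$. For $i>j+1$, the difference $f_i/g_i-f_{i-1}/g_{i-1}$ is a constant multiple of $1/(g_{i-1}g_i)$. Hence the polynomial $h-q$ has no pole at infinity, and so it is constant.

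We now know that $\st R=\wdt D$, which is $\omega$ if $D=\Z$. Otherwise $D\supseteq\Z[1/p]$ for a prime $p$. Vsemirnov \cite[Theorem 1.1]{V} proved that each matrix in $\mathrm{SL}_2(\Z[1/p])$ is a product of at most five elementary matrices. Thus a coprime row $(b,a)$ over $\Z[1/p]$ is carried to $(1,0)$ by five operations, possibly trivial, that alternately add a multiple of one entry to the other. If the first operation acts on $a$, they form a terminating chain of length five starting from $(a,b)$. If not, the second entry is already zero after four operations, and we put a trivial operation in front of these. Hence $\wdt D\leq5$.
\end{proof}

\begin{rem}
The stages $1$ and $2$ come from $D=\Q$ and $D=\Z_{(2)}$. To get the stage $3$, let $D$ arise from $\Z$ by inverting all primes congruent to $1$ modulo $5$. Its units are $\pm1$ modulo $5$, so $\ell_D(2/5)>2$. Given coprime integers $a,b$, choose an integer $r_1=a-q_1b$ not divisible by $5$. By Dirichlet's theorem, there is a prime $r_2$ with $r_2\equiv b\pmod{r_1}$ and $r_2\equiv1\pmod 5$. It is a unit of $D$, so $\wdt D=3$. Under a generalized Riemann hypothesis, $\wdt\Z[1/p]\leq3$ by \cite[Theorem 2.14]{CW} (see also \cite{JZ}), and then the stages $4$ and $5$ do not occur in $\Q[x]$.
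\end{rem}

\subsection{Choosing between PID and non-UFD}

The stage of $R_\tau(D)$ does not depend on $\tau$, so this parameter can be used to control factorization. We adapt the argument of \cite[Lemma 3.3 and Proposition 3.4]{GS}.

\begin{prop}\label{prop:PID}
Let $D$ be a countable quasi-Euclidean PID, not a field, with $D\subseteq\Q$ or $\Q\subseteq D$. Then $R_0(D)$ is not a UFD, while $R_\tau(D)$ is a PID for a suitable $\tau$.
\end{prop}

\begin{proof}
A prime of $D$ is a nonunit of $R_0(D)$ all of whose powers divide $x$. This proves the first claim.

List the nonzero elements of $D[x]$ as $h_1,h_2,\dots$, and the primes of $D$ as $p_1,p_2,\dots$ (the latter list may be finite). Let $j(i)$ be the largest $j$ with $0\leq j\leq i$ such that $h_1\cdots h_j$ takes a nonzero value at some point of $D/p_iD$. Such a point has uncountably many lifts to $\hat D_{p_i}$. Let $\tau_{p_i}$ be a lift that is transcendental over $K$.

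Fix $j$. For all but finitely many $i$, the reduction of $h_1\cdots h_j$ modulo $p_i$ is a nonzero polynomial of degree less than $|D/p_iD|$. Hence, for all but finitely many $i$, we have $j(i)\geq j$, and $h_j(\tau_{p_i})$ is a unit. Moreover, $h_j(\tau_{p_i})$ is never zero. It follows that
$$\nu(h)=\deg h+\sum_pv_p(h(\tau_p))$$
is a nonnegative integer for every nonzero $h\in R_\tau(D)$. We have $\nu(gh)=\nu(g)+\nu(h)$, and $\nu$ vanishes only on units. Since $R_\tau(D)$ is B\'ezout, each nonzero ideal is generated by an element with the least value of $\nu$.
\end{proof}

\subsection{Ruling out short division chains}

It remains to show that the bound in Proposition~\ref{prop:upper} is attained. To a division chain with nonzero remainders $r_0,\dots,r_m$, $m\geq1$, we attach its \emph{symbol}
$$\sigma=\{r_0,r_1\}+\{r_1,r_2\}+\dots+\{r_{m-1},r_m\}.$$
The tame symbols of $\sigma$ see only the two ends of the chain. In the formulas below, a factor with exponent zero is read as $1$.

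\begin{lem}\label{lem:tame}
If the chain lies in a UFD and starts from a coprime pair $(a,b)$, then for every prime $p$,
$$\partial_p\sigma=\bar a^{\,-v_p(b)}\;\bar r_{m-1}^{\;v_p(r_m)}.$$
\end{lem}

\begin{proof}
Consecutive remainders are coprime, so $\partial_p\{r_i,r_{i+1}\}=\bar r_i^{\,v_p(r_{i+1})}\,\bar r_{i+1}^{\,-v_p(r_i)}$. If $p\mid r_i$ and $0\leq i<m$, then $\bar r_{i+1}=\bar r_{i-1}\neq0$. Hence, for $0<i<m$, the two factors with exponents $\pm v_p(r_i)$ cancel, and the factor with exponent $-v_p(r_0)$ is $\bar a^{\,-v_p(b)}$.
\end{proof}

Next, we determine what a generic extension can contribute to $\KK$ without creating new tame symbols.

\begin{lem}\label{lem:structure}
Let $A'$ be a generic extension of $A$ as in Section~\ref{sec:const}, and let $\sigma$ be the symbol of its generic chain. Suppose that $\xi\in\KK(K')$ satisfies $\partial_p\xi\in\kappa_A(p)(t_1)$ for all primes $p$ of $A$, and $\partial_p\xi=1$ for all primes $p$ of $A'$ not associated to a prime of $A$. Then
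\begin{equation}\label{eq:structure}
\xi=e\sigma+\{c,r_n\}+\eta\qquad\text{with }e\in\Z,\ c\in A^\times,\ \eta\in\KK(K).
\end{equation}
In particular, $\partial_p\xi\in\kappa_A(p)$ for all primes $p$ of $A$.
\end{lem}

\begin{proof}
Put $B=A[t_1,\dots,t_{n-1}]$ and $L=\Frac B$. The residue field of $L[t_n]$ at $r_n$ is $L$, so $g=\partial_{r_n}\xi$ lies in $L^\times$. By Gauss's lemma, every other prime of $L[t_n]$ is represented by a prime of $A'$ not associated to a prime of $A$. So $\xi-\{g,r_n\}$ has trivial tame symbols at all primes of $L[t_n]$. By (K2), it belongs to $\KK(L)$.

Let $p$ be a prime of $B$ not associated to $r_{n-1}$. It is a prime of $A'$, with residue field $\kappa_B(p)(t_n)$. Since $t_1\in B$, the hypothesis gives $\partial_p\xi\in\kappa_B(p)$. By (K1), also $\partial_p(\xi-\{g,r_n\})\in\kappa_B(p)$. Consequently,
$$\partial_p\{g,r_n\}=(\bar r_{n-2}-t_n\bar r_{n-1})^{-v_p(g)}\in\kappa_B(p).$$
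As $\bar r_{n-1}\neq0$, this forces $v_p(g)=0$. Therefore $g=cr_{n-1}^e$ with $e\in\Z$ and $c\in B^\times=A^\times$.

By Lemma~\ref{lem:tame}, the element $\eta=\xi-e\sigma-\{c,r_n\}$ has trivial tame symbols at all primes of $K[t_1,\dots,t_n]$, including $r_n$. So $\eta\in\KK(K)$ by (K2). Finally, for a prime $p$ of $A$, we get $\partial_p\xi=\bar a^{\,-ev_p(b)}\,\partial_p\eta\in\kappa_A(p)$.
\end{proof}

Now fix $j$ and a nonzero nonunit $y\in A_j$. Let $z$ be the indeterminate $t_1$ adjoined in passing from $A_j$ to $A_{j+1}$. It is coprime to $y$ in every $A_i$ with $i>j$. For such $i$, call $\xi\in\KK(\Frac A_i)$ \emph{admissible over $A_i$} if there is an integer $\mu\neq0$ such that
$$\partial_p\xi=\bar z^{\,\mu v_p(y)}\qquad\text{for all primes $p$ of $A_i$.}$$
By Lemma~\ref{lem:tame}, the symbol of a chain in $A_i$ leading from $(z,y)$ to a unit is admissible. The next lemma is the heart of the proof.

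\begin{lem}\label{lem:key}
Let $i>j$, let $\xi$ be admissible over $A_i$, and let $u\in A_i^\times$. Then $\rk(\dlog\xi,\dlog u)\geq n$.
\end{lem}

\begin{proof}
We use induction on $i$. Over $A_{j+1}$ there are no admissible elements. Indeed, such an element would satisfy the hypothesis of Lemma~\ref{lem:structure}, but violate its last assertion at any prime dividing $y$.

Suppose that the claim holds for $A=A_i$, and let $A'=A_{i+1}$ be the generic extension at $(a,b)$. Let $\xi$ be admissible over $A'$. Since $y,z\in A$, Lemma~\ref{lem:structure} applies, and we write $\xi$ as in \eqref{eq:structure}. Write the given unit of $A'$ as $u=u_0r_n^f$ with $u_0\in A^\times$, $f\in\Z$. Put $\rho_l=\dlog r_l$ for $0\leq l\leq n$, and $V=K'\otimes_K\Omega_K$. Then $\rho_0=\dlog b\in V$, and by Lemma~\ref{lem:generic}(2),
$$\Omega_{K'}=V\oplus K'\rho_1\oplus\dots\oplus K'\rho_n.$$
The two forms to be considered are
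\begin{align*}
\alpha&=\dlog\xi=e\sum_{l=0}^{n-1}\rho_l\wedge\rho_{l+1}+\dlog c\wedge\rho_n+\dlog\eta,\\
\theta&=\dlog u=\dlog u_0+f\rho_n.
\end{align*}

\emph{Case 1: $e=0$.} The tame symbols of $\{c,r_n\}$ at the primes of $A$ are trivial, so $\eta$ is admissible over $A$. Let $\pi:\Omega_{K'}\to V$ be the linear map that is the identity on $V$, kills $\rho_1,\dots,\rho_{n-1}$, and sends $\rho_n$ to $0$ if $f=0$, and to $-f^{-1}\dlog u_0$ otherwise. If $f=0$, then $\pi\alpha=\dlog\eta$ and $\pi\theta=\dlog u_0$. If $f\neq0$, then
$$\pi\alpha=f^{-1}\dlog\bigl(f\eta-\{c,u_0\}\bigr),\qquad\pi\theta=0=\dlog1,$$
and $f\eta-\{c,u_0\}$ is admissible over $A$, because $c$ and $u_0$ are units. In both situations, \eqref{eq:mono} and the induction hypothesis give $\rk(\alpha,\theta)\geq n$.

\emph{Case 2: $e\neq0$.} Contract $\alpha$ with the functionals that vanish on $V$ and are dual to $\rho_1,\dots,\rho_n$. We find that $W(\alpha)$ contains
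$$\rho_{l+1}-\rho_{l-1}\quad(1\leq l\leq n-1)\qquad\text{and}\qquad\beta=e\rho_{n-1}+\dlog c.$$
The first $n-1$ forms span a subspace $T$ of dimension $n-1$, and $\Omega_{K'}=V\oplus K'\rho_1\oplus T$. Modulo $T$, we have $\rho_l\equiv\rho_0$ for even $l$, and $\rho_l\equiv\rho_1$ for odd $l$.

If $n$ is odd, then $\beta\equiv\dlog(cb^e)$. This is a nonzero element of $V$, by \eqref{eq:nonzero} applied to $cb^e$ or its inverse; here we use that $b$ is a nonunit. So $\dim W(\alpha)\geq n$. This dimension is even, hence at least $n+1$, and $\rk(\alpha,\theta)\geq n$ follows.

If $n$ is even, then $\beta\equiv e\rho_1+\dlog c$. So $U=T+K'\beta$ is an $n$-dimensional subspace of $W(\alpha)$ with $U\cap V=0$. For $f=0$, we have $\theta\in V$. For $f\neq0$, the form $\theta$ is congruent modulo $T$ to $\dlog(u_0b^f)$, which is a nonzero element of $V$, again by \eqref{eq:nonzero}. In either situation $U\cap K'\theta=0$, and so $\rk(\alpha,\theta)\geq n$.
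\end{proof}

\begin{thm}\label{thm:width}
For every $n\geq2$, the PID $D_n$ has width $n+1$ and stage $n$.
\end{thm}

\begin{proof}
Let $y$ be any nonzero nonunit of $D_n$. Choose $j$ with $y\in A_j$, and let $z$ be as above. Take a shortest terminating chain in $D_n$ starting from $(z,y)$, and denote its length by $m+1$. The remainders $r_0,\dots,r_m$ are nonzero. As $y,z$ are coprime, $r_m$ is a unit; in particular $m\geq1$. Choose $i>j$ such that $A_i$ contains all the quotients and $r_m^{-1}$. The symbol $\sigma$ of the first $m$ divisions is admissible over $A_i$. The space $W(\dlog\sigma)$ lies in the span of $\dlog r_0,\dots,\dlog r_m$, so Lemma~\ref{lem:key} yields
$$n\leq\rk(\dlog\sigma,\dlog r_m)\leq m.$$
Together with Proposition~\ref{prop:upper}, this shows that $\ell_{D_n}(z/y)=n+1=\wdt D_n$.

For $b\neq0$, let $N(b)$ be one plus the number of prime factors of $b$, counted with multiplicity. If $b\mid a$, one division gives the remainder zero. Otherwise $(a,b)$ has a terminating chain of length $l$ with $2\leq l\leq n+1$, and $r_{l-1}$ is a proper divisor of $b$. So $D_n$ is $n$-stage Euclidean with respect to $N$.

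For the lower bound we argue as Motzkin \cite{Mo} does. Suppose that $D_n$ is $(n-1)$-stage Euclidean for some norm. Let $y$ be a nonzero nonunit of least norm, and take $z$ as before. At most $n-1$ divisions lead from $(z,y)$ to zero or to a unit. Then $\ell_{D_n}(z/y)\leq n$, a contradiction.
\end{proof}

We can now put the two constructions together.

\begin{thm}\label{thm:main}
Let $k\geq2$ be an integer. There are $2^\omega$ pairwise nonisomorphic PIDs, and $2^\omega$ pairwise nonisomorphic non-UFDs, each of which
\begin{enumerate}
\item is a countable subring of $\mathbb R[x]$,
\item is $k$-stage Euclidean with respect to the norm $\deg+1$,
\item is not $(k-1)$-stage Euclidean for any norm, even one with ordinal values.
\end{enumerate}
For $k=2$ and $k=3$, a PID and a non-UFD with these properties exist already in $\Q[x]$.
\end{thm}

\begin{proof}
For a set $P$ of prime numbers, put $E=\Q(\sqrt p\mid p\in P)$. If $k=2$, let $D$ be the discrete valuation ring $E[s]_{(s)}$. If $k\geq3$, let $D$ be the ring $D_{k-1}$ constructed over $E$. In both cases $\wdt D=k$, in the second by Theorem~\ref{thm:width}. The field $K=\Frac D$ is a countable purely transcendental extension of $E$, so it embeds in $\mathbb R$. By Theorem~\ref{thm:stage}, every ring $R_\tau(D)$ satisfies (1)--(3). By Proposition~\ref{prop:PID}, one of them is a PID and another is not a UFD.

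The elements of $R_\tau(D)$ algebraic over $\Q$ form the field $E$. Hence a prime number is a square in $R_\tau(D)$ exactly when it lies in $P$, and different sets $P$ give nonisomorphic rings. For the last assertion, use instead the subrings of $\Q$ of widths $2$ and $3$ from the remark after Theorem~\ref{thm:Q}.
\end{proof}

Our examples of stage $k\geq4$ have infinite transcendence degree over $\Q$. This leaves the following problem.

\subsection*{Open question}

Does every finite stage occur among domains of finite transcendence degree over $\Q$?

\end{document}
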